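# Hodge theory on limit sets: arbitrary Kleinian groups and the sharp range for closed currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olbrich described the cohomology of a convex cocompact group Γ ⊂ SO(1,n)₀ by invariant generalized currents on its limit set. We extend this description, with hyperfunction coefficients, to every torsion-free discrete group. We also answer his question whether closed invariant currents on the limit set represent all of $H^p(\Gamma,\mathbb C)$. This holds for all Γ if and only if $n\le 2p+1$.

## 1. Introduction

Let $X=H^n$, $S=\partial X$ and $G=SO(1,n)_0$. Let $\Gamma\subset G$ be discrete and torsion-free, with limit set $\Lambda$, and let $\Omega=S\setminus\Lambda$. Put $Y=\Gamma\backslash X$, $B=\Gamma\backslash\Omega$ and $\bar Y=Y\cup B$. The group is *convex cocompact* if $\bar Y$ is compact. Let $W$ be a finite-dimensional complex representation of Γ.

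For $1\le p\le n$, let $V_p^k$ be the bundle $V^k(\sigma^{n-p}_{p-1-\rho})$ of [O1]. Hyperfunction sections of $V^1_p$ are $(n-p)$-forms with hyperfunction coefficients. We call them *hypercurrents of dimension $p-1$*. Sections of $V^k_p$ are $k$-tuples of these (see §2), and there is a shift $N:V_p^{k+1}\to V_p^k$.

Let $I_p^k(A)$ be the space of Γ-invariant hyperfunction sections of $V_p^k\otimes W$ supported in $A$. Let $Z_p(\Gamma)\subset I^1_p(\Lambda)$ be the subspace of closed hypercurrents. For $p=1$, "closed" means total mass zero, as in [O2]. The Poisson transform $\mathcal P$ sends invariant sections to closed $p$-forms on $Y$, and so induces maps to $H^p(\Gamma,W)$.

### Previous results

The best results known to me are Olbrich's, announced in [O1] and proved and sharpened in [O2]. They assume that Γ is convex cocompact. For $W=\mathbb C$ they are as follows.

* **(i)** The spaces $I_p^k(\Lambda)$ are finite-dimensional and consist of distributions. For large $k$, $H^p(\Gamma,\mathbb C)\cong I^k_p(\Lambda)/E^+_\Lambda$, with a modification when $2p=n+1$.
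* **(ii)** If $n\le 2p$, then $Z_p(\Gamma)\cong H^p(\Gamma,\mathbb C)$ [O2, Theorem 1.1(5)].

There are versions with coefficients, and Lott [Lo] has related $L^2$ results. Patterson conjectured (ii) for all $p$. Olbrich showed that $Z_p(\Gamma)\to H^p(\Gamma,\mathbb C)$ need not be injective, and left surjectivity open in both papers. He also expected a generalization to geometrically finite groups [O2, §1.3].

### New results

**Theorem A.** *Let Γ be any torsion-free discrete subgroup of $G$ that is not convex cocompact, and let $W$ be arbitrary.*

1. *For every $k\ge2$ the Poisson transform induces an isomorphism*
$$H^p(\Gamma,W)\cong I_p^k(\Lambda)/E_p^k,\qquad E_p^k=I^k_p(\Lambda)\cap N I_p^{k+1}(S).$$
*If $2p=n+1$, replace $V_p^k$ by either of its summands $V^k(\sigma_0^\pm)$, as in [O1].*

2. *The map $Z_p(\Gamma)\to H^p(\Gamma,W)$ is onto in each of these cases: $n$ is even; $B$ has no compact component; $n\le 2p$; $n=2p+1$ and $W$ is unitary.*

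The definition of $E_p^k$ is the characterization of $E_\Lambda^+$ given at the end of [O1, §3]. Thus Olbrich's isomorphism needs no finiteness hypothesis on Γ.

**Theorem B.** *Let $W=\mathbb C$.*

1. *If $n=2p+1$ and Γ is convex cocompact, there is an exact sequence*
$$0\to \operatorname{coker}\big(H^{p-1}(\bar Y)\to H^{p-1}(B)\big)\to Z_p(\Gamma)\to H^p(\Gamma,\mathbb C)\to0 .$$
2. *For every $p\ge1$ and $n\ge 2p+2$ there is a convex cocompact Γ for which $Z_p(\Gamma)\to H^p(\Gamma,\mathbb C)$ is not onto.*

Together with (ii), these theorems give:

**Corollary C.** *The map $Z_p(\Gamma)\to H^p(\Gamma,\mathbb C)$ is onto for every torsion-free discrete $\Gamma\subset G$ if and only if $n\le2p+1$.*

Section 7 gives an application to conformal geometry.

Hyperfunctions cannot be avoided in Theorem A. Poisson transforms of distributions grow at most exponentially, whereas a class in $H^1$ of an infinitely generated Schottky group can have arbitrary periods. We do not address whether distributions suffice for geometrically finite groups.

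The use of Minkowski space and of the even smooth structure follows Vasy [Va]. The use of Malgrange's theorem to find harmonic representatives follows [O2, §2], which together with Gaillard's work [Ga] already covers $\Omega=\emptyset$. Theorem B(1) uses standard $L^2$ methods and is close to the analysis in [AG]. The main new contributions are Proposition 2 and the construction in §6.

## 2. The Poisson transform on the cone

On $\mathbb R^{1,n}$ put $Q(x)=x\cdot x=x_0^2-x_1^2-\dots-x_n^2$. Let $C$ be the open future cone, so $X=C/\mathbb R_+$. Identify $S$ with the null vectors ξ with $\xi_0=1$. Let $\hat C$ be the union of $C$ and the null rays over Ω.

We give $\bar Y=\Gamma\backslash\hat C/\mathbb R_+$ the quotient smooth structure. In terms of upper half-space coordinates $(z,y)$, smooth coordinates on $\bar Y$ are $(z,y^2)$. Fix a positive, smooth, Γ-invariant function ϱ on $\hat C$, homogeneous of degree one. Then $\mu=Q/\varrho^2$ is a defining function of $B$.

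Let ι and $\mathcal L$ be contraction with, and Lie derivative along, the Euler field. Put $\epsilon=\frac12dQ\wedge$ and $\delta=\sum g^{ij}\iota_{\partial_i}\partial_j$, where $g$ is the Minkowski metric. The wave operator □ acts on Cartesian components. On $q$-forms,
$$
\begin{gathered}
\{d,\delta\}=\Box,\quad \{d,\iota\}=\mathcal L,\quad \{\iota,\epsilon\}=Q,\quad \{\delta,\epsilon\}=\mathcal L+n+1-2q,\\
\{\delta,\iota\}=\{d,\epsilon\}=0,\quad [d,Q]=2\epsilon,\quad[\delta,Q]=2\iota,\quad[\Box,\iota]=2\delta .
\end{gathered}\tag{1}
$$

We use three terms for a $W$-valued form ω.

* It is *regular* if it is Γ-invariant and smooth on $\hat C$ up to the boundary.
* It has *weight $w$* if $\mathcal L\omega=w\omega$. For a $q$-form this means that the components are homogeneous of degree $w-q$.
* It is *even* if it is regular of weight 0 and $\iota\omega=0$.

Even forms are exactly the smooth forms on $\bar Y$, so they compute $H^*(\Gamma,W)$. For them, $\delta\omega=0$ means $d*_Y\omega=0$. Any closed invariant form on $C$ also has a class in $H^*(\Gamma,W)$, since $\Gamma\backslash C\cong Y\times\mathbb R$.

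Put $b=\log(x\cdot\xi)$ and
$$\Phi_p=d_xb\wedge(d_\xi d_xb)^{p-1}.$$
This is a $p$-form in $x$ and a $(p-1)$-form in ξ. Up to a nonzero constant, its value on $v_1,\dots,v_{p-1}\in T_\xi S$ is
$$(x\cdot\xi)^{-p}\,\xi^\flat\wedge v_1^\flat\wedge\dots\wedge v^\flat_{p-1}.$$
It is $G$-invariant, because $b(g^{-1}x,\xi)=b(x,g\xi)-\log|g'(\xi)|$.

A section of $V^k_p$ is a tuple $T=(T_0,\dots,T_{k-1})$ of hypercurrents, with the Jordan block action
$$(gT)_i=\sum_{j\ge i}g_*\Big(\frac{(-\log|g'|)^{j-i}}{(j-i)!}\,T_j\Big).$$
The shift $N$ deletes $T_0$. The Poisson transform is the equivariant map
$$\mathcal PT=\sum_j\Big\langle T_j,\frac{b^j}{j!}\Phi_p\Big\rangle .$$
For $k=1$ and $n>2p$, the range of Theorem B, an invariant kernel on $X\times S$ is unique up to a constant by Schur's lemma for $SO(n-1)$. So the restriction of $\mathcal P$ to $\{Q=1\}$ is the transform in Olbrich's question.

**Proposition 1.** *The map $\mathcal P$ is a bijection onto the $p$-forms on $C$ with $d\omega=\delta\omega=\mathcal L^k\omega=0$, and $\mathcal{LP}=\mathcal PN$. Moreover:*

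* *(a) $T$ is supported in Λ if and only if $\mathcal PT$ is smooth on $\hat C$.*
* *(b) For $k=1$, $T$ is closed if and only if $\iota\mathcal PT=0$.*
* *(c) If $2p=n+1$, the summands $V^k(\sigma_0^\pm)$ correspond to the two eigenspaces of the Minkowski Hodge star.*

*In particular, $\mathcal P$ identifies $Z_p(\Gamma)$ with the closed and coclosed even $p$-forms.*

*Proof.* Let $s>0$. Helgason's theorem on the scalar Poisson transform (see [K]) says that
$$t\mapsto u_s(x)=\langle t,(x\cdot\xi)^{-s}\rangle$$
is a bijection from hyperfunctions on $S$ to solutions of $\Box u=0$ on $C$ that are homogeneous of degree $-s$.

If $t$ vanishes on Ω, then $u_s$ is clearly smooth on $\hat C$. Conversely, suppose $u_s$ is smooth there. Then so is $u_{s+1}=-s^{-1}\partial_0u_s$, and hence so is $u_m$ for some $m>n/2$. Euler's integral gives
$$u_{n/2}(1,v)=\mathrm{const}\int_0^1\tau^{n/2-1}(1-\tau)^{m-n/2-1}u_m(1,\tau v)\,d\tau .$$
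So $u_{n/2}$ is locally bounded near Ω. The classical harmonic Poisson integral of $t$ in the unit ball is $(1-|v|^2)\,u_{n/2}(1+|v|^2,2v)$. It therefore tends to zero at Ω and extends across Ω by reflection. Its hyperfunction boundary value $t$ thus vanishes on Ω.

Now apply $\mathcal L+s$ and induct on $k$. Every function with $\Box u=(\mathcal L+s)^ku=0$ is uniquely of the form
$$\sum_{j<k}\langle t_j,(x\cdot\xi)^{-s}b^j/j!\rangle,$$
and it is smooth on $\hat C$ exactly when all $t_j$ vanish on Ω.

Apply this with $s=p$ to the components of ω. By uniqueness for $s=p+1$, the equation $d\omega=0$ means $\xi^\flat\wedge(t_{j+1}-pt_j)=0$ for all $j$, where $t_k=0$. Equivalently, $\xi^\flat\wedge t_j=0$ for all $j$. Likewise $\delta\omega=0$ means $\iota_\xi t_j=0$. Together these say that the $t_j$ take values in the analytic subbundle
$$\xi^\flat\wedge\textstyle\bigwedge^{p-1}(\xi^\perp)^\flat\cong\bigwedge^{p-1}T_\xi S .$$
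This proves bijectivity and (a). The identity $\mathcal{LP}=\mathcal PN$ follows from $\mathcal Lb=1$.

Part (b) follows from $\iota\Phi_1=1$, $\iota\Phi_p=\pm d_\xi\Phi_{p-1}$ and injectivity. For (c), the Minkowski star acts on the above subbundle as a constant multiple of the star of $S$. ∎

## 3. Solving the wave equation up to the boundary

Let $\mathcal F_a$ be the space of regular $W$-valued functions homogeneous of degree $a$. Since $W$ is arbitrary, the next result also applies to forms, on replacing $W$ by $\bigwedge^q(\mathbb R^{1,n})^*\otimes W$.

**Proposition 2.** *Suppose $\bar Y$ is noncompact. Let $a\in\mathbb Z$ and $f\in\mathcal F_{a-2}$. Then there is a regular $u$ with $\Box u=f$ and $(\mathcal L-a)^2u=0$. One can take $u\in\mathcal F_a$ if $n$ is even, or $a\le1-n/2$, or $B$ has no compact component.*

We use three classical facts.

* **Malgrange** [Mal]. An elliptic operator on a manifold without compact components is onto on smooth sections if its transpose has unique continuation. This covers analytic coefficients and operators of Laplace type.
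* **Conformal powers of the Laplacian** [GJMS]. Let $u$ be homogeneous of degree $l-m/2$ near the null cone of $\mathbb R^{1,m+1}$. The restriction of $\Box^lu$ to the cone depends only on the restriction of $u$. This defines a conformally invariant operator $D_{m,l}$ on $S^m$. In stereographic coordinates it is, up to sign, the $l$-th power of the Laplacian.
* **Eidelheit** [MV, §26]. Let $\mathcal K$ be a Fréchet space and $\mathcal N\subset\mathcal K'$ a subspace of at most countable dimension. Suppose that, for each continuous seminorm, the elements of $\mathcal N$ bounded with respect to it form a finite-dimensional space. Then every linear form on $\mathcal N$ is evaluation at a point of $\mathcal K$.

*Proof.* **Step 1: an elliptic problem in higher dimension.** We claim that
$$\Box^l:\mathcal F_a\to\mathcal F_{a-2l}\quad\text{is onto whenever } l\ge1,\ m:=2l-2a\ge n. \tag{2}$$
Write $\mathbb R^{1,m+1}=\mathbb R^{1,n}\oplus\mathbb R^{m+1-n}$, with null cone $\{Q(x)=|w|^2\}$. Put $M_m=\Gamma\backslash(S^m\setminus\Lambda)$. The quotient of $M_m$ by $O(m+1-n)$ is $\bar Y$, so $M_m$ has no compact component.

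A smooth radial function of $w$ is a smooth function of $|w|^2$. Hence the $O(m+1-n)$-invariant sections of degree $a$ over $M_m$ are exactly the elements of $\mathcal F_a$. Extending them independently of $w$ shows that $D_{m,l}$ acts on them as $\Box^l$. Malgrange's theorem and averaging give (2). Taking $l=1$ settles the case $a\le1-n/2$.

**Step 2: even $n$.** Direct calculation gives
$$\Box(Q^jh)=Q^j\Box h+2jQ^{j-1}(2\mathcal L+n-1+2j)h. \tag{3}$$
For $h\in\mathcal F_{a-2j}$, the last term is $c_jQ^{j-1}h$, where $c_j=2j(2a+n-1-2j)$. If $c_1,\dots,c_{l-1}\neq0$, iteration gives a constant $c\ne0$ such that
$$f\equiv c\,Q^{l-1}\Box^{l-1}f\pmod{\Box\mathcal F_a}\qquad\text{for all }f\in\mathcal F_{a-2}. \tag{4}$$
For even $n$, no $c_j$ vanishes. Take $l$ large and solve $\Box^lu=\Box^{l-1}f$ by (2). Applying (4) to $f-\Box u$ gives $f\in\Box\mathcal F_a$.

**Step 3: odd $n$ and $a>1-n/2$.** Put $l=a+(n-1)/2\ge1$ and $a'=a-2l$. Only $c_l$ vanishes. By (4) it suffices to treat $f=Q^{l-1}g$ with $g\in\mathcal F_{a'}$.

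By Step 1, $\Box:\mathcal F_{a'}\to\mathcal F_{a'-2}$ is onto. Since $c_l=0$, (3) gives $Q^l\mathcal F_{a'-2}\subset\Box\mathcal F_a$. Thus only $g|_B$ matters. Let $D$ be the operator $D_{n-1,l}$ on $B$. We can solve the equation for two kinds of boundary value.

*First kind: $g|_B\in\operatorname{ran}D$.* Write $g|_B=D(u|_B)$ with $u\in\mathcal F_a$. Then $Q^{l-1}g\equiv Q^{l-1}\Box^lu\equiv0$ modulo $\Box\mathcal F_a$, by (4). If $B$ has no compact component, $D$ is onto and the proof is complete.

*Second kind: $g|_B=h|_B$, with $h\in\mathcal F_{a'}$ and $\Box h=0$.* Here $\Box(h\log\varrho)\in\mathcal F_{a'-2}$, so it equals $\Box h'$ for some $h'\in\mathcal F_{a'}$. By (3),
$$\Box\big(Q^l(h\log\varrho-h')\big)=4l\,Q^{l-1}h ,$$
and the function on the left is killed by $(\mathcal L-a)^2$.

**Step 4: every boundary value is a sum of the two kinds.** Let $\mathcal N$ be the direct sum of the kernels of the transpose $D^t$ over the compact components of $B$. Each summand is finite-dimensional, and $\operatorname{ran}D$ is the annihilator of $\mathcal N$.

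Put $m=2-2a'$, and let $\mathcal K$ be the Fréchet space of smooth solutions of $D_{m,1}h=0$ on $M_m$. Here $B\subset M_m$ has codimension $2l+2$. Each $\psi\in\mathcal N$ defines a functional $\psi_B:h\mapsto\int_B\langle\psi,h\rangle$. We verify Eidelheit's hypotheses.

Suppose $\psi_B$ is bounded on $\mathcal K$ by a $C^j$-norm over a compact set $K$. Enlarge $K$ so that no component of its complement is relatively compact. By Hahn–Banach, $\psi_B-v$ annihilates $\mathcal K$ for some distribution $v$ supported in $K$. As $D_{m,1}$ is onto,
$$\psi_B-v=D_{m,1}^tw$$
for a compactly supported distribution $w$.

Removing $B$ disconnects no component of $M_m\setminus K$. Analytic continuation therefore gives $w=0$ outside $K\cup B$. A second-order elliptic operator raises the transversal order of a nonzero distribution supported on $B$ by two, while $\psi_B$ has transversal order zero. Hence $w$ and ψ vanish outside $K$.

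So ψ is supported on the finitely many components of $B$ that meet $K$. The case $K=\emptyset$ shows that $\mathcal N$ embeds in $\mathcal K'$. Eidelheit's theorem now gives $h\in\mathcal K$ with $(g-h)|_B\in\operatorname{ran}D$. Averaging over $O(m+1-n)$ puts $h$ in $\mathcal F_{a'}$ without changing $h|_B$. ∎

## 4. Proof of Theorem A

### Part (1)

First let $2p\ne n+1$.

*Surjectivity.* Represent a class by a closed even form ω. Proposition 2 gives a regular η with $\Box\eta=\omega$ and $(\mathcal L-2)^2\eta=0$. Then
$$\omega-d\delta\eta=\delta d\eta$$
is regular, closed, coclosed and killed by $\mathcal L^2$. By Proposition 1 it lies in $\mathcal PI_p^2(\Lambda)$.

*Kernel.* If $T=NT'$ with $T'$ invariant, then $\mathcal PT=d\iota\mathcal PT'$ is exact.

Conversely, suppose $\mathcal PT=d\phi$ with φ invariant on $C$. Integrating along rays from $\{Q=1\}$, find an invariant $\phi'$ with $\mathcal L\phi'=\phi$. Put $\omega'=d\phi'$ and $j=\delta\omega'$. Since $\delta\mathcal L\omega'=0$, the form $j$ has weight $-2$. By (1), $\delta\epsilon j=(n+1-2p)j$.

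Malgrange's theorem on the noncompact manifold $Y$ gives an invariant η of weight 2 on $C$ with $\Box\eta=\epsilon j/(n+1-2p)$. Then $\omega'-d\delta\eta$ is closed and coclosed, and $\mathcal L$ maps it to $\mathcal PT$. Proposition 1 gives $T\in NI_p^{k+1}(S)$.

Now let $2p=n+1$, and write ± for the two eigencomponents of the Minkowski star. These projections commute with □ and $\mathcal L$. If $\eta=\eta^-$, then $(d\delta\eta)^-=\frac12\Box\eta$. In the two arguments above, solve instead $\Box\eta=2\omega^-$, respectively $\Box\eta=2(\omega')^-$, with $\eta=\eta^-$. Subtracting $d\delta\eta$ gives a closed form of type +, which is therefore coclosed. The other sign is symmetric. ∎

### A normalization at the boundary

Suppose for a moment that $n=2p+1$. In local coordinates with $\mu=y^2$, write an even $p$-form as $\alpha+d\mu\wedge\beta$, with α and β tangential. Then
$$*_Y(\alpha+d\mu\wedge\beta)=\pm\frac{d\mu}{2\mu}\wedge *\alpha\ \pm\ 2*\beta , \tag{5}$$
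where the stars on the right are Euclidean in $z$. Thus $*_Y$ maps the even $p$-forms bijectively onto the $(p+1)$-forms with a logarithmic pole along $B$. The residue of $*_Y\omega$ is $\pm\frac12*_B(\omega|_B)$, where $*_B$ is conformally invariant in this degree. In particular, if ω is coclosed, so is $\omega|_B$.

**Lemma 3.** *Let Γ and $n$ be arbitrary, and let ω be a closed even $p$-form. If $n=2p+1$, assume that $\omega|_B$ is coclosed. Then*
$$\omega=\gamma+d\phi_0+Q\chi ,$$
*where γ is even and coclosed, $\phi_0$ is even with $\phi_0|_B=0$, and χ is regular of weight $-2$ with $\iota\chi=0$.*

*Proof.* An even form with zero pull-back to $B$ can be written as
$$d\mu\wedge\beta+\mu\beta'=d(\mu\beta)+\mu(\beta'-d\beta).$$
So it suffices to find a coclosed even γ with $\gamma|_B=\omega|_B$.

If $n\ne2p+1$, put $\theta=d\log\varrho\wedge\omega$. By (1),
$$\delta\iota\epsilon\theta=(2p+1-n)\omega+Q\delta\theta+\epsilon\delta\omega .$$
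The left side is even and coclosed. The last two terms pull back to zero on the null cone. Take $\gamma=\delta\iota\epsilon\theta/(2p+1-n)$.

If $n=2p+1$, choose a collar projection $\mathrm{pr}$ onto $B$ and a cutoff ψ in the collar, equal to 1 near $B$. The form $d(\psi\log\mu)\wedge \mathrm{pr}^*(*_B\omega|_B)$ is closed and has residue $*_B\omega|_B$. By (5), a constant multiple of it is $*_Y\gamma$ for a γ as required. ∎

### Part (2)

Represent the class by a closed even ω. If $n=2p+1$, add an exact form to make $\omega|_B$ coclosed. On compact components of $B$ this is the Hodge theorem, $W$ being unitary. On the others, solve $(dd^*+d^*d)v=\omega|_B$ by Malgrange's theorem, with $d^*=-*d*$, and subtract $dd^*v$.

Apply Lemma 3. In each listed case, Proposition 2 with $a=-p$ gives a regular η of weight 0 with $\Box\eta=\chi$. Put $\zeta=\iota\eta$. From (1) we get, in turn,
$$\Box\zeta=2\delta\eta,\qquad \iota d\delta\eta=-\delta d\zeta,\qquad d(\iota\epsilon\delta\eta)=Q\,d\delta\eta+\epsilon\,\delta d\zeta .$$
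Applying δ to the last identity gives
$$\delta d(\iota\epsilon\delta\eta)=Q\delta\chi+(n-1-2p)\,\delta d\zeta .$$
So the even form $\beta=\iota\epsilon\delta\eta+(2p+1-n)\zeta$ satisfies $\delta d\beta=\delta(Q\chi)$. Hence $\omega-d\phi_0-d\beta$ is even, closed and coclosed, and Proposition 1 finishes the proof. ∎

## 5. Proof of Theorem B(1)

If $B=\emptyset$, this is the Hodge theorem. Assume $B\ne\emptyset$.

**Claim.** *If ω is a closed even $p$-form with $\omega|_B$ coclosed, there is an even φ with $\phi|_B=0$ such that $\omega-d\phi$ is coclosed.*

Apply Lemma 3. The form $Q\chi$ has pointwise norm $O(y^{p+2})$, so it is in $L^2(Y)$. Since $p-1<(n-1)/2$, the Laplacian on $L^2$ $(p-1)$-forms is Fredholm [Maz]. Hence $d$ has closed range on these forms. Projecting $Q\chi$ onto that range gives a coclosed $\phi_1\in L^2$ such that $Q\chi-d\phi_1$ is coclosed. By ellipticity, $\phi_1$ is smooth on $Y$.

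On the cone, $\Box\phi_1=Q\delta\chi$. The components of $h=Q^{-1}\phi_1$ have degree $-p-1$, so (3) gives $\Box h=\delta\chi$. As in Step 1 of §3, this is an equation $D_{n+3,1}h=f$ on $M_{n+3}\setminus B$, where $f$ is smooth on all of $M_{n+3}$ and $B$ has codimension 4.

The coefficients of $\phi_1$ in the coordinates $(z,y^2)$ are $O(y^{-p}|\phi_1|)$. So, locally,
$$\int|h|^2y^3\,dy\,dz\le \mathrm{const}\int|\phi_1|^2y^{-n}\,dy\,dz<\infty .$$
Thus $h\in L^2_{\rm loc}(M_{n+3})$, and $D_{n+3,1}h-f$ lies in $H^{-2}_{\rm loc}$ and is supported on $B$. Such a distribution vanishes, because $\int_{\mathbb R^4}(1+|\xi|^2)^{-2}d\xi=\infty$. So $h$ is smooth, and $\phi=\phi_0+Qh$ proves the claim.

Surjectivity follows from the claim and the Hodge theorem on $B$.

By Proposition 1, the kernel consists of the coclosed forms $\omega=d\phi$ with φ even. For such a form, $\omega|_B$ is exact and coclosed, hence zero. So we can send ω to the class of $\phi|_B$ in the stated cokernel.

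This map is onto: extend a closed form on $B$ to an even φ and apply the claim to $d\phi$. If ω maps to zero, we can change φ by a closed even form so that $\phi|_B=0$. Then Stokes' theorem and (5) give
$$\int_{\mu\ge t}|\omega|^2=\pm\int_{\mu=t}\phi\wedge *_Y\bar\omega=O(t).$$
Hence $\omega=0$. ∎

## 6. Proof of Theorem B(2)

Fix $n\ge 2p+2$. We may use real coefficients. Suppose, for a contradiction, that

> **(H)** $Z_p(\Gamma)\to H^p(\Gamma)$ is onto for every convex cocompact $\Gamma\subset G$.

We construct free products $\Gamma_1*\Gamma_2*\Gamma_3$. The first two factors make a simple eigenvalue of a transfer operator cross 1. A very small third factor couples this eigenvalue to cohomology.

We use the following standard facts about a convex cocompact group (see [Su]). Its critical exponent equals both the Hausdorff and the box dimension of its limit set. This number is less than the dimension of the boundary sphere unless the group is cocompact.

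### 6.1. The building blocks

The next lemma is a variant of a vanishing theorem of Bunke and Olbrich [BO].

**Lemma 4.** *Let Δ be convex cocompact with $\dim\Lambda(\Delta)<p$. Let $S'\supset\Lambda(\Delta)$ be an invariant round sphere. Then every $T\in Z_p(\Delta)$ is the push-forward of a closed invariant current on $S'$.*

*Proof.* By (i), $T$ is a current. We must show that $T(\phi)=0$ whenever φ pulls back to zero on $S'$. Use the homotopy formula for the normal retraction onto $S'$. Since $T$ is closed, it lets us assume that all coefficients of φ vanish on $S'$.

Take Euclidean coordinates in which $\Lambda(\Delta)$ is bounded. For small $r$, choose a partition of unity near $\Lambda(\Delta)$ with $O(r^{-\dim\Lambda(\Delta)})$ members $\chi_j$. Take each supported in a ball of radius $r$ about a limit point $\xi_j$, with $m$-th derivatives $O(r^{-m})$.

Put $g_j(z)=\xi_j+rz$. The points $(\xi_j,r)\in X$ lie at bounded distance from the convex hull. So $g_j\in\Delta K$ for a fixed compact $K\subset G$, and the currents $(g_j^{-1})_*T$ form a bounded family. The forms $g_j^*(\chi_j\phi)$ are $O(r^p)$ in every $C^m$-norm. Therefore $T(\phi)=O(r^{p-\dim\Lambda(\Delta)})$, which tends to zero. ∎

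Write $S=\mathbb R^{n-1}\cup\{\infty\}$, and split orthogonally
$$\mathbb R^{n-1}=V\oplus V'\oplus V'',\qquad\dim V=p+1,\quad\dim V'=p .$$
This is where $n\ge2p+2$ is used. Let $e$ be the volume form of $V'$. Möbius transformations of $V$ or $V'$ act on $S$ and $X$ by Poincaré extension.

Let $\Delta_0$ be a torsion-free cocompact group of orientation-preserving Möbius transformations of the unit ball of $V'$. For $p=1$ it is infinite cyclic. By Lemma 4, $Z_p(\Delta_0)$ is spanned by the boundary current of that ball.

By Millson [Mi], some closed oriented hyperbolic $(p+1)$-manifold contains an embedded, two-sided, nonseparating totally geodesic hypersurface. The associated infinite cyclic cover is a chain of compact blocks. Let $\Delta_\infty$ be its fundamental group, acting on the unit ball of $V$. For $k\ge1$, let $\Delta_k$ be the fundamental group of the union of blocks $-k,\dots,k$.

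The $\Delta_k$ increase to $\Delta_\infty$. Each is convex cocompact and not cocompact in $H^{p+1}$, so $\dim\Lambda(\Delta_k)<p$. Lemma 4 and (ii), applied in $H^{p+1}$, give
$$\dim Z_p(\Delta_k)=\dim H^p(\Delta_k)\qquad(k\ge0). \tag{6}$$

Let $J(z)=z/\sum z_j^2$, and let $R_v$ be the reflection in $v^\perp$. Each $\gamma\in\Delta_\infty\setminus\{1\}$ has the form
$$\gamma(z)=a_\gamma+r_\gamma^2A_\gamma J(z-b_\gamma),\qquad a_\gamma,b_\gamma\in V,\quad A_\gamma\in O(V).$$
The data $a_\gamma,b_\gamma,r_\gamma$ are bounded, the $a_\gamma$ accumulate only on the unit sphere $S^p\subset V$, and $r_\gamma^2\asymp \exp(-\operatorname{dist}(0,\gamma0))$. The analogous formula holds for $\Delta_0$.

An infinite cyclic cover of a closed manifold has linear volume growth, so it has no Green's function. Hence the Poincaré series of $\Delta_\infty$ diverges at $p$, and the finite sums
$$m_k=\sum_{\gamma\in\Delta_k\setminus\{1\}}r_\gamma^{2p}$$
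tend to infinity. Pass to a subsequence along which the probability measures giving mass $r_\gamma^{2p}/m_k$ to $(a_\gamma,A_\gamma)$ converge. The limit ν lives on $S^p\times O(V)$. Put
$$\Pi=\int A\,d\nu(a,A),\qquad\text{acting on }\textstyle\bigwedge^p(V\oplus V')^* .$$
Since $A_{\gamma^{-1}}=A_\gamma^{-1}$ and $r_{\gamma^{-1}}=r_\gamma$, the operator Π is symmetric. Clearly $\Pi e=e$.

**Lemma 5.** *The norm of Π on $e^\perp$ is less than 1.*

*Proof.* Suppose $\Pi v=\pm v$. By strict convexity, $Av=\pm v$, with the same sign, for all $(a,A)\in\operatorname{supp}\nu$.

For $g\in\Delta_\infty\setminus\{1\}$ and $\gamma\neq1,g^{-1}$ we have $a_{g\gamma}=ga_\gamma$ and $r_{g\gamma}^2A_{g\gamma}=g'(a_\gamma)r_\gamma^2A_\gamma$. Since $g\in\Delta_k$ for large $k$, the support of ν is invariant under
$$(a,A)\mapsto(ga,\ A_gR_{a-b_g}A).$$
The group $\Delta_\infty$ is a nontrivial normal subgroup of a cocompact lattice, so it acts minimally on $S^p$. Hence the support projects onto $S^p$.

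Fixing $g$, we obtain $A_gR_{a-b_g}v=v$ for all $a\in S^p$. So $R_\theta v$ is constant for θ in an open set of directions in $V$, and hence for all directions by analyticity. Thus $v$ is $SO(V)$-invariant. As $\bigwedge^iV^*$ has no invariants for $1\le i\le p$, we get $v\in\mathbb Re$. ∎

### 6.2. The groups and the transfer operator

Let $o_1,o_2,o_3\in V$ be the vertices of an equilateral triangle of side 1. Let $U_i\subset\mathbb C^{n-1}$ be the ball of radius $1/10$ about $o_i$. For $u$ near 1 and small $s>0$, put
$$g_i(z)=o_i+t_iz,\qquad t_1=t_2=(u/m_k)^{1/(2p)},\quad t_3=s,$$
$$\Gamma_i=g_i\Delta_kg_i^{-1}\ \ (i=1,2),\qquad\Gamma_3=g_3\Delta_0g_3^{-1}.$$
The nontrivial elements of $\Gamma_i$ are the maps
$$z\mapsto o_i+t_ia_\gamma+t_i^2r_\gamma^2A_\gamma J(z-o_i-t_ib_\gamma). \tag{7}$$

Take $k$ large and $s$ small. Then (7) maps the exterior of the half-ball of radius $1/20$ about $o_i$ into its interior. It also maps each $U_j$, $j\ne i$, holomorphically into the complex ball of radius $1/20$ about $o_i$. By Klein's combination theorem, the $\Gamma_i$ generate a torsion-free convex cocompact group $\Gamma=\Gamma_1*\Gamma_2*\Gamma_3$. The same holds for $\Gamma_1*\Gamma_2$.

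Let $\mathcal H_i$ be the real Banach space of bounded, holomorphic, closed $p$-forms on $U_i$ that are real on real points and $O(V'')$-invariant. Put $\mathcal H=\bigoplus\mathcal H_i$, and define a transfer operator, in the manner of Ruelle, by
$$(Lf)_j=\sum_{i\ne j}\ \sum_{\gamma\in\Gamma_i\setminus\{1\}}\gamma^*f_i\big|_{U_j}.$$
The term given by (7) has norm $O(t_i^{2p}r_\gamma^{2p})$. By Cauchy's estimates, $L=L(u,s)$ is norm continuous. This includes $s=0$, where we set the terms with $i=3$ equal to zero.

Put $J_i(z)=J(z-o_i)$. The pull-back of $f_i$ by (7) is
$$t_i^{2p}r_\gamma^{2p}\big(J_i^*A_\gamma^*f_i(o_i)+O(t_i\|f_i\|)\big),$$
uniformly in γ. Here $f_i(o_i)$ is regarded as a constant form, and it lies in $\bigwedge^p(V\oplus V')^*$ by invariance. Hence, as $k\to\infty$, $L(u,0)$ converges in norm, uniformly in $u$, to $uL_\infty$, where
$$(L_\infty f)_j=\sum_{i\in\{1,2\}\setminus\{j\}}J_i^*\,\Pi f_i(o_i).$$

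The operator $L_\infty$ has finite rank. Its nonzero eigenvalues, with algebraic multiplicity, are those of
$$(v_1,v_2)\mapsto(R\Pi v_2,\ R\Pi v_1),\qquad R=R_{o_1-o_2}.$$
By Lemma 5, the eigenvalue 1 is algebraically simple. Its eigenform is
$$h_j^\infty=\sum_{i\in\{1,2\}\setminus\{j\}}J_i^*e,\qquad\text{so that}\quad h_3^\infty(o_3)=2e .$$
Let σ be the reflection $R_v$ for some nonzero $v\in V'$. Then $\sigma^*$ commutes with $L(u,0)$, and $\sigma^*h^\infty=-h^\infty$.

Choose a small interval $I=[1-\eta,1+\eta]$ such that, for $u\in I$, the spectrum of $uL_\infty$ meets the disc $|\lambda-1|\le2\eta$ only in $u$. **Now fix a large $k$.** Perturbation theory of isolated eigenvalues gives the following, for $u\in I$ and small $s\ge0$.

The operator $L$ has exactly one spectral point $\lambda(u,s)$ in this disc. It is simple, real and continuous in $(u,s)$, and
$$\lambda(1-\eta,0)<1<\lambda(1+\eta,0). \tag{8}$$
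Let $P$ be its spectral projection. Put $h=Ph^\infty$, and write $Pf=\ell(f)h$. Then
$$\langle h_3(o_3),e\rangle>1,\qquad\text{and at } s=0,\ \ell\text{ vanishes on }\sigma\text{-invariant forms}. \tag{9}$$
Let $F$ be the inverse of $1-L$ on $\ker P$, extended by $Fh=0$. Then $h$, ℓ and $F$ are continuous in $(u,s)$, and
$$f=\ell(f)h+(1-L)Ff\qquad(f\in\mathcal H). \tag{10}$$

### 6.3. Invariant currents and their periods

Let $T\in Z_p(\Gamma)$. Write $T=T_1+T_2+T_3$, where $T_i$ is the part supported in $U_i$. Each $T_i$ is closed. This is clear for $p\ge2$.

For $p=1$, Γ is free and Λ is the space of infinite reduced words in a union of bases of the $\Gamma_i$. Let $[g]$ denote the set of words beginning with the letter $g$. Since $g(\Lambda\setminus[g^{-1}])=[g]$, invariance gives $T([g])+T([g^{-1}])=T(1)$. Summing over the whole basis forces $T(1)=0$, so the mass-zero convention is immaterial in these examples. Summing over the basis of $\Gamma_i$ gives $T_i(1)=0$.

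Thus $T_i=\partial C_i$ for a $p$-dimensional current $C_i$ compactly supported in $U_i\cap\mathbb R^{n-1}$. Define $\hat T\in\mathcal H'$ by $\hat T(f)=\sum C_i(f_i)$. This is independent of the choice of the $C_i$.

Put
$$z_i=T-\sum_{\gamma\in\Gamma_i}\gamma_*(T-T_i). \tag{11}$$
The series converges as a current, since $(\gamma_*T_j)(\phi)=C_j(\gamma^*d\phi)=O(r_\gamma^{2p})$. The set $\Lambda\setminus\Lambda(\Gamma_i)$ is the disjoint union of the $\Gamma_i$-translates of $\Lambda\setminus U_i$, and this union is locally finite off $\Lambda(\Gamma_i)$. So $z_i$ is supported on $\Lambda(\Gamma_i)$, and hence $z_i\in Z_p(\Gamma_i)$.

Write $z_i=g_{i*}\zeta_i$, and put
$$\mathcal Z=Z_p(\Delta_k)^2\oplus Z_p(\Delta_0),\qquad H=H^p(\Delta_k)^2\oplus H^p(\Delta_0)\cong H^p(\Gamma).$$
These spaces do not depend on $(u,s)$, and they have equal dimension by (6). For any $\zeta\in\mathcal Z$, let $\hat\zeta\in\mathcal H'$ be the functional associated as above with $\sum g_{i*}\zeta_i$. It depends continuously on $(u,s)$, and the contribution of $\zeta_3$ vanishes at $s=0$. Equation (11) says that
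$$\hat T\circ(1-L)=\hat\zeta . \tag{12}$$

Next we compute periods. Represent bases of $H_p(\Delta_k)$ and $H_p(\Delta_0)$ by compact smooth chains $c\subset X$ that project to cycles. Choose them in the hemispheres over the unit balls of $V$ and $V'$, respectively. By (11) and equivariance,
$$\int_{g_ic}\mathcal PT=\int_c\mathcal P\zeta_i+\sum_{j\ne i}C_j(\Theta_{i,c}),\qquad\Theta_{i,c}=\sum_{\gamma\in\Gamma_i}\int_{\gamma g_ic}d_\xi\Phi_p .$$

In half-space coordinates, $d_\xi\Phi_p$ is a constant multiple of
$$\big(d_\xi d_{(z,y)}\log(y^2+|z-\xi|^2)\big)^p .$$
This is bounded and holomorphic in $\xi\in U_j$ when $(z,y)$ is near $(o_i,0)$. The chains $\gamma g_ic$ lie within $t_i$ of that point. Their total Euclidean $p$-volume is finite, because $\sum r_\gamma^{2p}<\infty$, and it is proportional to $t_i^p$.

Therefore $\Theta_{i,c}\in\mathcal H_j$, continuously in $(u,s)$. For $i=1,2$ it is σ-invariant, since σ fixes the chains pointwise. For $i=3$ it vanishes at $s=0$. We conclude that
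$$[\mathcal PT]=\pi\zeta+\Psi\hat T . \tag{13}$$
Here $\pi:\mathcal Z\to H$ is the sum of the Poisson maps of the three factors, and $\Psi:\mathcal H'\to H$ is linear and continuous in $(u,s)$. By (9), $\Psi\ell=0$ at $s=0$.

### 6.4. A determinant changes sign

Define
$$\tau\zeta=\pi\zeta+\Psi(\hat\zeta\circ F),\qquad\alpha=\Psi\ell,\qquad\beta(\zeta)=\hat\zeta(h).$$
For $T\in Z_p(\Gamma)$ put $r=\hat T(h)$. Equations (10) and (12) give $\hat T=r\ell+\hat\zeta\circ F$. Evaluating (12) on $h$ and using (13), we obtain
$$(1-\lambda)r=\beta(\zeta),\qquad[\mathcal PT]=\tau\zeta+r\alpha . \tag{14}$$
Fix bases of $\mathcal Z$ and $H$, and consider the continuous square matrix
$$\mathsf M(u,s)=\begin{pmatrix}\tau&\alpha\\-\beta&1-\lambda\end{pmatrix}:\ \mathcal Z\oplus\mathbb R\to H\oplus\mathbb R .$$

At $s=0$ we have $\alpha=0$, and we claim that $\tau(u,0)$ is invertible. The derivation of (14) applies to $\Gamma_1*\Gamma_2$, with $s=0$, $T_3=0$ and $\zeta_3=0$. By (H), the image of $\tau(u,0)$ therefore contains $H^p(\Delta_k)^2\oplus0$. Also $\tau(u,0)$ sends $(0,0,\zeta_3)$ to $(0,0,[\mathcal P\zeta_3])$. By (H) for $\Delta_0$, the image contains the last summand too. This proves the claim.

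So $\det\tau(u,0)$ has constant sign on $I$. By (8),
$$\det\mathsf M(u,0)=(1-\lambda(u,0))\det\tau(u,0)$$
has opposite signs at the two ends of $I$. The same then holds for $\det\mathsf M(u,s)$ when $s>0$ is small.

Let $\zeta_3$ be the boundary of the unit ball $\mathbb B\subset V'$. By (9),
$$\beta(0,0,\zeta_3)=\int_{o_3+s\mathbb B}h_3=s^p\operatorname{vol}(\mathbb B)\big(\langle h_3(o_3),e\rangle+O(s)\big)\ne0$$
for small $s>0$ and all $u\in I$.

Fix such an $s$, and choose $u\in I$ with $\det\mathsf M(u,s)=0$. Since $\beta\ne0$, the space
$$\{(\zeta,r):(1-\lambda)r=\beta(\zeta)\}$$
has dimension $\dim\mathcal Z=\dim H$. On this space the map $(\zeta,r)\mapsto\tau\zeta+r\alpha$ has the nonzero kernel $\ker\mathsf M$, so it is not onto $H$. By (14), its image contains $[\mathcal PT]$ for every $T\in Z_p(\Gamma)$. This contradicts (H) and proves Theorem B(2). ∎

## 7. An application to conformal harmonic forms

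Branson and Gover defined a conformally invariant space of closed "conformal harmonic" $p$-forms on a closed manifold of even dimension; see [AG]. Chen, Kao and Lien [CKL] recently showed that, for generic metrics, these forms represent all de Rham classes of positive degree below the middle dimension. Genericity cannot be dropped, even for locally conformally flat manifolds.

**Corollary D.** *For every even $m\ge4$ and $1\le p<m/2$, there is a closed locally conformally flat $m$-manifold with a class in $H^p$ that has no conformal harmonic representative.*

*Proof.* Take Γ from Theorem B(2) with $n=m+1$. Then $B\neq\emptyset$ by the Hodge theorem. Suppose every class in $H^p(B)$ had such a representative. By [AG, Theorem 1.3(iii)], every class in $H^p(Y)$ would be represented by a closed and coclosed form $\alpha+dy\wedge\beta$ that is smooth in $(z,y)$ up to $y=0$.

The Taylor coefficients in $y$ of such a form satisfy
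$$(j+2p-n)\beta_j=\pm d^*\alpha_{j-1},\qquad(j+1)\alpha_{j+1}=d\beta_j ,$$
with $\alpha_{-1}=0$. Since $n$ is odd, induction gives $\beta_j=\alpha_{j+1}=0$ for all even $j$. So the form is even. By Proposition 1, this contradicts the choice of Γ. ∎
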